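\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title{ENTANGLEMENT, DIMENSIONALITY AND THE RATIO OF QUANTUM CAPACITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest factor by which entanglement can raise the classical capacity of a
noisy quantum channel is determined to leading order, both for a given input
and for a given output. For input dimension $d$ this factor lies between
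$4d-4$ and $4d+6$. The best previous bounds were asymptotically $2d$ from below
and $8d^{2}/\ln d$ from above. For a given output algebra $\cB$ and an
arbitrary input it lies between $2\dim\cB-\rank\cB-1$ and
$2\dim\cB+\frac12\rank\cB$, so it is $2n^{2}+O(n)$ for an $n$-level output.
These results answer the two questions left open by Wolff, Belzig, Christandl,
Durhuus and Tomamichel. The upper bounds follow from an integral representation
of the relative entropy, obtained by truncating the spectrum of the reference
state. The lower bounds are given by explicit entanglement-breaking channels.
\end{abstract}

\section{Introduction}

A quantum channel $\Lambda$ has several entropic capacities, according to the
couplings allowed between its input and a probe system. Belavkin and Ohya
\cite{BO02} compared the capacity $\sC_{1}$, defined by classical-quantum
encodings, with the q-capacity $\sC_{q}$, defined by all entanglements. For a
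noiseless channel on an algebra $\cB$ they found $\sC_{1}=\ln\rank\cB$ and
$\sC_{q}=\ln\dim\cB$, so that
\begin{equation}
\sC_{1}\leq\sC_{q}\leq2\,\sC_{1}.\label{1.1}
\end{equation}
For noisy channels they obtained only the left inequality. Both quantities have
an operational meaning: $\sC_{q}$ is the entanglement-assisted classical
capacity \cite{BSST02}, and $\sC_{1}$ is the Holevo capacity, whose
regularization $\sC\geq\sC_{1}$ is the unassisted classical capacity
\cite{Hol98,SW97}.

The right inequality in (\ref{1.1}) fails in the presence of noise. For the
$d$-dimensional depolarizing channel the ratio $\sC_{q}/\sC$ tends to $d+1$ as
the depolarization becomes complete \cite{BSST99}, and at the end of the range
of complete positivity it is asymptotic to $2d$ \cite{Hol02}. Bennett, Shor,
Smolin and Thapliyal \cite{BSST02} asked whether the ratio is bounded when the
dimensions are fixed. Belzig \cite{Bel23} bounded it for a restricted class of
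channels. Wolff, Belzig, Christandl, Durhuus and Tomamichel \cite{WBCDT} then
proved for every channel with input dimension $d$ that
\begin{equation}
\sC_{q}\leq(4d-3)\,\frac{(k-1)^{2}}{k\ln k-k+1}\,\sC_{1},
\qquad k=2d-\tfrac32 .\label{1.2}
\end{equation}
This factor grows as $8d^{2}/\ln d$, and it appears to be the best one known.
They left two questions open: whether the factor can be made linear in $d$, and
whether there is a bound depending on the output dimension alone.

In this paper we answer both questions affirmatively and find the optimal
leading constant in each case. Taking the supremum over all nonconstant
channels with input dimension $d\geq2$, we prove that
\begin{equation}
4d-4\leq\sup\frac{\sC_{q}}{\sC}\leq\sup\frac{\sC_{q}}{\sC_{1}}\leq4d+6 .
\label{1.3}
\end{equation}
The upper bound is smaller than the factor in (\ref{1.2}) for every $d\geq2$.
It is obtained with a single encoding, which does not depend on the channel once
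the entangled input is given. The lower bound shows that the depolarizing
channels are asymptotically a factor of two away from the extreme.

We also show that the rank and the dimensionality of the algebra, which give
the noiseless capacities in \cite{BO02}, control the noisy case. Taking the
supremum over all nonconstant channels with a given finite-dimensional output
algebra $\cB\neq\mathbb{C}$, and inputs of any size, we prove that
\begin{equation}
2\dim\cB-\rank\cB-1\leq\sup\frac{\sC_{q}}{\sC}\leq\sup\frac{\sC_{q}}{\sC_{1}}
\leq2\dim\cB+\tfrac12\rank\cB .\label{1.4}
\end{equation}

As in \cite{WBCDT}, we compare the entangled state with a product state built
from the mean output of an auxiliary encoding. There the comparison passes
through the Bogoliubov--Kubo--Mori quadratic form and the two-sided estimates
of Gao and Rouz\'{e} \cite{GR22}, at the cost of a factor of order $d/\ln d$.
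Here we instead write both informations exactly as integrals of resolvents and
compare the integrands.

We work with finite-dimensional algebras. The extensions of the upper bounds to
infinite outputs and to infinite inputs are noted after Theorems 2 and 3.

\section{Channels, Capacities and Relative Entropy}

In this section we recall the capacities and derive the representation of the
relative entropy on which both upper bounds rest.

Let the input algebra $\cB^{1}\subseteq\cL(\cH_{1})$ and the output algebra
$\cB\subseteq\cL(\cH)$ be block-diagonal algebras. Thus
$\cB=\oplus_{k}\cL(\cH^{k})$, with $\rank\cB=\sum\dim\cH^{k}$ and
$\dim\cB=\sum(\dim\cH^{k})^{2}$. A channel is a unital completely positive map
$\Lambda:\cB\rightarrow\cB^{1}$. We use its dual
$\Phi:\cL(\cH_{1})\rightarrow\cB$, defined by $\Tr B\Phi(X)=\Tr\Lambda(B)X$,
and we identify states with their density operators.

For positive operators, not necessarily normalized, the \emph{relative entropy}
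is
\begin{equation*}
\sR(\omega:\tau)=\Tr(\omega\ln\omega-\omega\ln\tau-\omega+\tau).
\end{equation*}
It is nonnegative, homogeneous of degree one, additive over direct sums, and
nonincreasing under trace-preserving completely positive maps \cite{OP93}.

Let $\rho=\sum p_{i}|i\rangle\langle i|\in\cB^{1}$ be an input state, with an
eigenbasis adapted to the blocks. By \cite{BO02}, the largest mutual information
over all couplings to $\rho$ is attained at the standard entanglement:
\begin{equation}
\sI_{q}(\rho,\Lambda)=\sR(\omega:\rho\otimes\Phi(\rho)),\qquad
\omega=\sum_{i,j}\sqrt{p_{i}p_{j}}\,|i\rangle\langle j|\otimes
\Phi(|i\rangle\langle j|).\label{2.1}
\end{equation}
The semiclassical information $\sI_{1}(\rho,\Lambda)$ is the supremum of
$\sum\pi_{n}\sR(\Phi(\rho_{n}):\Phi(\rho))$ over all convex decompositions
$\rho=\sum\pi_{n}\rho_{n}$. The capacities are
\begin{equation*}
\sC_{q}(\Lambda)=\sup_{\rho}\sI_{q}(\rho,\Lambda),\quad
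\sC_{1}(\Lambda)=\sup_{\rho}\sI_{1}(\rho,\Lambda),\quad
\sC(\Lambda)=\lim_{n}\tfrac1n\,\sC_{1}(\Lambda^{\otimes n}).
\end{equation*}
Since $\sI_{q}$ is continuous in $\rho$, it suffices to bound it for faithful
$\rho$. Expanding the logarithm gives, for every $\sigma>0$,
\begin{equation}
\sR(\omega:\rho\otimes\sigma)=\sI_{q}(\rho,\Lambda)+\sR(\Phi(\rho):\sigma)
\geq\sI_{q}(\rho,\Lambda).\label{2.2}
\end{equation}
We shall also use the minimax formula \cite{OPW97,SW01}
\begin{equation}
\sC_{1}(\Lambda)=\min_{\sigma}\max_{\varrho}\sR(\Phi(\varrho):\sigma),\label{2.3}
\end{equation}
where $\sigma$ runs over the states in $\cB$ and $\varrho$ over the states on
$\cH_{1}$.

Let $\mu(\dd\lambda)=(1+\lambda)^{-2}\dd\lambda$, a probability measure on
$(0,\infty)$. Taylor's formula for $f(\xi)=\xi\ln\xi-\xi+1$ at $\xi=1$ reads
\begin{equation}
f(\xi)=(\xi-1)^{2}g(\xi),\qquad
g(\xi)=\int_{0}^{1}\frac{(1-t)\,\dd t}{1-t+t\xi}
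=\int\frac{\mu(\dd\lambda)}{1+\lambda\xi}.\label{2.4}
\end{equation}
Resolvent and variational representations of $\sR$ go back to
\cite{Kos86,LR99}, and a representation by layers was given in \cite{Fre23}.
The next theorem differs from these in that the reference operator is cut off
along an arbitrary commuting profile $h$. Maxima and minima of commuting
operators are taken in a common eigenbasis.

\begin{theorem}
Let $\omega\geq0$, and let $\tau>0$ and $h>0$ have a common orthonormal
eigenbasis $e_{n}$, with eigenvalues $\tau_{n}$ and $h_{n}$. Put
$\zeta_{n}=(\omega-\tau)e_{n}$. Then
\begin{equation}
\sR(\omega:\tau)=\sum_{n}\int_{0}^{1}\dd x\int\mu(\dd\lambda)\,
\Big\langle\zeta_{n},\big(\max\{x\tau_{n}I,\;h_{n}h^{-1}\tau\}
+\lambda\omega\big)^{-1}\zeta_{n}\Big\rangle.\label{2.5}
\end{equation}
\end{theorem}

\begin{proof}
Both sides are continuous in $\omega$, so we may assume $\omega>0$. For $t>0$
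put
\begin{equation*}
\tau(t)=\min\{\tau,th\},\qquad c(t)=(\tau(t)\tau^{-1})^{1/2},\qquad
\omega(t)=c(t)\,\omega\,c(t).
\end{equation*}
The function $F(t)=\sR(\omega(t):\tau(t))$ is continuous and piecewise smooth.
It is proportional to $t$ for small $t$, and it equals $\sR(\omega:\tau)$ for
large $t$.

Away from the points $\tau_{n}/h_{n}$, let $P$ be the projector onto the span of
those $e_{n}$ for which $th_{n}<\tau_{n}$. Then $t\dot{\tau}(t)=P\tau(t)$ and
$t\dot{\omega}(t)=\frac12(P\omega(t)+\omega(t)P)$. Since $P$ commutes with
$\tau(t)$, differentiation gives
\begin{align*}
t\dot{F}(t)&=\Tr P\big(\omega(t)\ln\omega(t)-\omega(t)\ln\tau(t)
-\omega(t)+\tau(t)\big)\\
&=\sum_{n:\,th_{n}<\tau_{n}}th_{n}\,
\big\langle e_{n},f\big(\omega(t)/th_{n}\big)e_{n}\big\rangle .
\end{align*}
Fix an index $n$ in this sum and put $x=th_{n}/\tau_{n}\in(0,1)$. Then
$(\omega(t)-th_{n})e_{n}=\sqrt{x}\,c(t)\zeta_{n}$. By (\ref{2.4}), the $n$-th
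term equals
\begin{equation*}
x\int\mu(\dd\lambda)\,\big\langle\zeta_{n},
\big(th_{n}c(t)^{-2}+\lambda\omega\big)^{-1}\zeta_{n}\big\rangle .
\end{equation*}
Here $th_{n}c(t)^{-2}=\max\{x\tau_{n}I,h_{n}h^{-1}\tau\}$ and
$x\,\dd t/t=\dd x$. Integration over $t$ gives (\ref{2.5}).
\end{proof}

The integral over $\lambda$ can be enclosed between two single resolvents.

\begin{proposition}
Let $U>0$ and $T\geq0$. For $t>0$ put $a=1+t/3$ and $b=(1+1/t)/3$. Then
\begin{equation}
\int(U+\lambda T)^{-1}\mu(\dd\lambda)\geq(aU+bT)^{-1}.\label{2.6}
\end{equation}
If moreover $T\leq r^{2}U$ with $r\geq1$, then
\begin{equation}
\int(U+\lambda T)^{-1}\mu(\dd\lambda)\leq(U+T/r)^{-1}.\label{2.7}
\end{equation}
\end{proposition}

\begin{proof}
The integral equals $U^{-1/2}g(U^{-1/2}TU^{-1/2})U^{-1/2}$, so both statements
reduce to scalar inequalities for $g$.

For (\ref{2.6}) it is enough to show that
$1/g(y^{2})\leq1+\frac23y+\frac13y^{2}$ for $y>0$, because $2y\leq t+y^{2}/t$.
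For $y\neq1$ this rearranges to
\begin{equation*}
\ln y-\frac{(y^{2}-1)(2y+1)}{y(y^{2}+2y+3)}\geq0 .
\end{equation*}
The left side vanishes at $y=1$, and its derivative
\begin{equation*}
\frac{(y-1)^{3}(y+1)(y+3)}{y^{2}(y^{2}+2y+3)^{2}}
\end{equation*}
has the sign of $y-1$. This proves (\ref{2.6}).

For (\ref{2.7}), observe that $1/g$ is concave, being a harmonic mean of
positive affine functions. We have $1/g(0)=1$, and $1/g(r^{2})\geq1+r$ follows
from $2\ln r\leq r-1/r$. Hence $1/g(\xi)\geq1+\xi/r$ on $[0,r^{2}]$.
\end{proof}

Let $L(s,s')=(s-s')/(\ln s-\ln s')$, with $L(s,s)=s$, be the logarithmic mean.
It is homogeneous of degree one and increasing in each variable. Theorem 1 gives
the following quadratic bound for a product reference.

\begin{proposition}
Let $\rho>0$, let $\sigma=\sum s_{m}|m\rangle\langle m|>0$, and let
$\omega\geq0$ be written as
\begin{equation*}
\omega=\rho\otimes\sigma+\sum_{m,n}\rho^{1/2}D_{mn}\rho^{1/2}\otimes
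|m\rangle\langle n| .
\end{equation*}
Then
\begin{equation}
\sR(\omega:\rho\otimes\sigma)\leq\sum_{m,n}
\frac{\Tr\rho\,(D_{mn}D_{mn}^{\dagger}+D_{mn}^{\dagger}D_{mn})}
{2L(s_{m},s_{n})}.\label{2.8}
\end{equation}
\end{proposition}

\begin{proof}
Take $h=I$ in (\ref{2.5}) and drop the term $\lambda\omega$. The integral
$\int_{0}^{1}\dd x/\max\{x\tau_{l},\tau_{k}\}$ equals $1/\tau_{k}$ if
$\tau_{l}\leq\tau_{k}$, and $(1+\ln(\tau_{l}/\tau_{k}))/\tau_{l}$ otherwise.
Symmetrizing in $k$ and $l$, we obtain
\begin{equation}
\sR(\omega:\tau)\leq\sum_{k,l}|\langle e_{k},(\omega-\tau)e_{l}\rangle|^{2}\,
\frac{2+|\ln(\tau_{k}/\tau_{l})|}{2\max\{\tau_{k},\tau_{l}\}}.\label{2.9}
\end{equation}
For $\tau=\rho\otimes\sigma$ the squared matrix elements are
$p_{i}p_{j}|\langle i|D_{mn}|j\rangle|^{2}$, where $p_{i}$ are the eigenvalues
of $\rho$. So (\ref{2.8}) follows from the scalar inequality
\begin{equation*}
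pp'\,\frac{2+|\ln(ps/p's')|}{\max\{ps,p's'\}}\leq\frac{p+p'}{L(s,s')}.
\end{equation*}
To prove it, assume by symmetry that $ps\geq p's'$. Put $w=p/p'$, $r=s/s'$ and
$\ell=s/L(s,s')$. The inequality becomes $2+\ln(wr)\leq(1+w)\ell$, which is the
sum of
\begin{equation*}
1+\ln(w\ell)\leq w\ell\qquad\text{and}\qquad1+\ln(r/\ell)\leq\ell .
\end{equation*}
The first is elementary. The second is Jensen's inequality
$-\ln\E y^{-1}\leq\E\ln y$ for $y$ uniform between $1$ and $r$, since
$\E y^{-1}=\ell/r$ and $\E\ln y=\ell-1$.
\end{proof}

Note that the scalar inequality with $p=p'$ shows that (\ref{2.9}) strengthens
the known estimate $\sR(\omega:\tau)\leq\sK_{\tau}(\omega-\tau)$ of
\cite[Lemma 2.2]{GR22}, where
\begin{equation}
\sK_{\tau}(\Delta)=\sum_{k,l}
\frac{|\langle e_{k},\Delta e_{l}\rangle|^{2}}{L(\tau_{k},\tau_{l})}\label{2.10}
\end{equation}
is the Bogoliubov--Kubo--Mori form. For widely separated eigenvalues the gain is
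a factor of two. This gain is needed to reach the optimal constants.

\section{Entanglement versus Random Phase Encoding}

In this section we construct a classical-quantum encoding which retains at
least the fraction $1/(4d+6)$ of the entangled information, whatever the
channel.

Let $\cB^{1}=\cL(\mathbb{C}^{d})$ with $d\geq2$, and let
$\rho=\sum p_{i}|i\rangle\langle i|$ be faithful. Put
\begin{equation*}
\alpha_{i}=dp_{i},\qquad q_{i}=\frac{1+\alpha_{i}}{2d},\qquad
v_{i}=\min\Big\{\frac23,\frac{2}{1+\alpha_{i}}\Big\}.
\end{equation*}
Then $q=\sum q_{i}|i\rangle\langle i|=\frac12(\rho+I/d)$ is a state.

\begin{definition}
Let $\theta_{i}$ be uniform on the fourth roots of unity, and let
$\xi_{i}=\pm\sqrt{v_{i}}$ with equal probabilities, all these variables being
independent. Put
\begin{equation*}
z_{i}=\theta_{i}\sqrt{1+\xi_{i}},\qquad\psi=\sum_{i}\sqrt{q_{i}}\,z_{i}|i\rangle,
\qquad N=\Vert\psi\Vert^{2}=1+\sum_{i}q_{i}\xi_{i}.
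\end{equation*}
The \emph{random phase encoding} associated with $\rho$ sends the pure state
$\psi\psi^{\dagger}/N$ with probability $N$ times the probability of $z$.
\end{definition}

The mean input of this encoding is $\E\psi\psi^{\dagger}=q$. Write
\begin{equation*}
T_{ij}=\sqrt{q_{i}q_{j}}\,\Phi(|i\rangle\langle j|),\qquad
T=\sum_{i,j}|i\rangle\langle j|\otimes T_{ij}\geq0,\qquad
\sigma=\Phi(q)=\sum_{i}T_{ii}.
\end{equation*}
All the $T_{ij}$ live on the support of $\sigma$, so we may restrict $\cH$ and
assume $\sigma>0$. By homogeneity of $\sR$, the information carried by the
encoding is
\begin{equation}
\sI_{\circ}=\E\,\sR(Y:N\sigma)\leq\sI_{1}(q,\Lambda),\qquad
Y=\Phi(\psi\psi^{\dagger})=\sum_{i,j}z_{i}\bar{z}_{j}T_{ij}.\label{3.1}
\end{equation}

We need some further notation. Define the numbers
\begin{equation*}
u_{ij}=1+v_{i}q_{i}+v_{j}q_{j},\quad w_{ij}=2\quad(i\neq j),\qquad
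u_{jj}=\frac{1}{v_{j}},\quad w_{jj}=1+\frac{1}{v_{j}}.
\end{equation*}
Let $e$ run over an orthonormal eigenbasis of $\sigma$, with $\sigma e=se$, and
let $0<x<1$. Suppressing the dependence on $e$ and $x$, put
$X=\max\{xsI,\sigma\}$ and define on $\mathbb{C}^{d}\otimes\cH$
\begin{equation*}
\zeta_{j}=(T-q\otimes\sigma)(|j\rangle\otimes e),\qquad
U_{j}=\bigoplus_{i}u_{ij}X,\qquad V_{j}=\bigoplus_{i}w_{ij}\sigma .
\end{equation*}

\begin{proposition}
The information of the random phase encoding satisfies
\begin{equation}
\sI_{\circ}\geq\sum_{e,j}\int_{0}^{1}\dd x\int\mu(\dd\lambda)\,
\big\langle\zeta_{j},\big(U_{j}+\lambda(V_{j}+T)\big)^{-1}\zeta_{j}\big\rangle .
\label{3.2}
\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta=(Y-N\sigma)e$. Then $\zeta=\sum z_{i}\bar{z}_{j}\zeta_{ij}$, where
$\zeta_{ij}\in\cH$ is the $i$-th component of $\zeta_{j}$. Theorem 1 with $h=I$
gives
\begin{equation*}
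\sI_{\circ}=\sum_{e}\int_{0}^{1}\dd x\int\mu(\dd\lambda)\,
\E\big\langle\zeta,(NX+\lambda Y)^{-1}\zeta\big\rangle .
\end{equation*}
Fix $e$, $x$ and $\lambda$. For $A>0$ we have
\begin{equation}
\langle\zeta,A^{-1}\zeta\rangle=\max_{H}\big(2\operatorname{Re}\langle H,\zeta\rangle
-\langle H,AH\rangle\big).\label{3.3}
\end{equation}
We use the random trial vector $H=\sum_{i,j}\phi_{ij}G_{ij}$, where the vectors
$G_{ij}\in\cH$ are deterministic and
\begin{equation*}
\phi_{ij}=z_{i}\bar{z}_{j}\quad(i\neq j),\qquad\phi_{jj}=\xi_{j}/v_{j}.
\end{equation*}
Write $G_{j}=\sum_{i}|i\rangle\otimes G_{ij}$.

In the moments below each $\theta_{i}$ occurs with an exponent between $-3$ and
$3$. Such a moment therefore vanishes unless all these exponents are zero. Using
also $\E\xi_{i}=\E\xi_{i}^{3}=0$ and $\E\xi_{i}^{2}=v_{i}$, we find:
\begin{enumerate}
\item[(a)] $\E\bar{\phi}_{ij}z_{k}\bar{z}_{l}=\delta_{ik}\delta_{jl}$.
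\item[(b)] The $\phi_{ij}$ are orthogonal, $\E|\phi_{ij}|^{2}=1$ for $i\neq j$,
and $\E\phi_{jj}^{2}=1/v_{j}$.
\item[(c)] $\E\,\xi_{k}\bar{\phi}_{ij}\phi_{i'j'}$ equals
$v_{k}(\delta_{ki}+\delta_{kj})$ if $(i',j')=(i,j)$ and $i\neq j$, and it is zero
otherwise.
\item[(d)] For $k\neq l$,
\begin{equation*}
\E\,\bar{\phi}_{ij}\phi_{kl}\phi_{i'j'}
=\delta_{ki}\delta_{li'}\delta_{jj'}+\delta_{lj}\delta_{kj'}\delta_{ii'} .
\end{equation*}
\end{enumerate}
In (d), if $i\neq j$ and $i'\neq j'$, the phases cancel only in the two
indicated ways, and each of these involves three distinct indices. If $i=j$,
they cancel only for $(i',j')=(l,k)$, and the moment is then
$\E\phi_{jj}|z_{k}|^{2}|z_{l}|^{2}=\delta_{jk}+\delta_{jl}$. The case $i'=j'$ is
symmetric.

From (a), (b) and (c),
\begin{equation}
\E\langle H,\zeta\rangle=\sum_{j}\langle G_{j},\zeta_{j}\rangle,\qquad
\E\langle H,NXH\rangle=\sum_{j}\langle G_{j},U_{j}G_{j}\rangle .\label{3.4}
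\end{equation}
Since $Y=\sigma+\sum_{k}\xi_{k}T_{kk}+\sum_{k\neq l}\phi_{kl}T_{kl}$, the moments
(b), (c) and (d) give
\begin{align*}
\E\langle H,YH\rangle={}&\E\langle H,\sigma H\rangle
+\sum_{i\neq j}\langle G_{ij},(v_{i}T_{ii}+v_{j}T_{jj})G_{ij}\rangle\\
&+\sum_{j}\sum_{i\neq l}\langle G_{ij},T_{il}G_{lj}\rangle
+\sum_{i}\sum_{j\neq k}\langle G_{ij},T_{kj}G_{ik}\rangle .
\end{align*}
As $v_{i}\leq1$, the second term is at most the sum of the missing terms $l=i$
and $k=j$ of the last two sums. Hence
\begin{equation*}
\E\langle H,YH\rangle\leq\E\langle H,\sigma H\rangle
+\sum_{j}\langle G_{j},TG_{j}\rangle
+\sum_{i,j,k}\langle G_{ij},T_{kj}G_{ik}\rangle .
\end{equation*}
The last sum contains the partial transpose of $T$. Because $T\geq0$, we can
write $T_{kj}=A_{k}^{\dagger}A_{j}$, and then
\begin{equation*}
\sum_{j,k}\langle A_{k}G_{ij},A_{j}G_{ik}\rangle
\leq\sum_{j,k}\Vert A_{k}G_{ij}\Vert^{2}
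=\sum_{j}\langle G_{ij},\sigma G_{ij}\rangle .
\end{equation*}
Together with (b) this yields
\begin{equation}
\E\langle H,YH\rangle\leq\sum_{j}\langle G_{j},(V_{j}+T)G_{j}\rangle .\label{3.5}
\end{equation}
By (\ref{3.3})--(\ref{3.5}), $\E\langle\zeta,(NX+\lambda Y)^{-1}\zeta\rangle$ is
at least
\begin{equation*}
\sum_{j}\Big(2\operatorname{Re}\langle G_{j},\zeta_{j}\rangle
-\big\langle G_{j},\big(U_{j}+\lambda(V_{j}+T)\big)G_{j}\big\rangle\Big).
\end{equation*}
Maximizing over each $G_{j}$ separately gives (\ref{3.2}).
\end{proof}

It remains to choose the profile $h$ in Theorem 1 and the parameter $t$ in
Proposition 1, so that the entangled information can be compared with
(\ref{3.2}) term by term. Put
\begin{equation*}
\eta_{i}=\max\Big\{1,\frac{3\alpha_{i}}{1+\alpha_{i}}\Big\},\qquad
m_{ij}=\frac{\alpha_{j}\eta_{i}}{\eta_{j}},
\end{equation*}
and let $a_{j},b_{j}$ be the constants of Proposition 1 for
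$t=\min\{1,2\alpha_{j}\}$.

\begin{proposition}
With $c=1+3/(2d)$, for all $i$ and $j$,
\begin{equation}
a_{j}u_{ij}\max\{\alpha_{i},m_{ij}\}+b_{j}w_{ij}m_{ij}
\leq c\,(1+\alpha_{i})(1+\alpha_{j}).\label{3.6}
\end{equation}
\end{proposition}

\begin{proof}
Write $\alpha=\alpha_{i}$, $\beta=\alpha_{j}$, $\eta=\eta_{i}$, and omit the
indices of $a,b,u,m$. Since $3\alpha\leq(1+\alpha)^{2}$ and
$12\alpha\leq(9+\alpha)(1+\alpha)$, we have
\begin{equation}
\eta\leq3,\qquad\eta\leq1+\alpha,\qquad4\eta\leq9+\alpha .\label{3.7}
\end{equation}
Also $v_{i}q_{i}\leq1/d$ and $v_{j}q_{j}\leq\min\{1/d,(1+\beta)/(3d)\}$. For
$i\neq j$ it suffices to bound both
\begin{equation*}
S_{1}=a\,\frac{u}{c}\,m+2bm\qquad\text{and}\qquad
S_{2}=a\,\frac{u}{c}\,\alpha+2bm
\end{equation*}
by $(1+\alpha)(1+\beta)$. For $i=j$ the left side of (\ref{3.6}) is
$S_{0}=\beta\big((a+b)/v_{j}+b\big)$, and we bound it by $(1+\beta)^{2}$.

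\emph{The case $\beta\leq1/2$.} Here $a=1+2\beta/3$, $b\beta=(1+2\beta)/6$,
$m=\beta\eta$ and $v_{j}=2/3$. For $i\neq j$ we have $u\leq c$. Thus
\begin{equation*}
S_{1}\leq\Big(\beta+\frac{2\beta^{2}}{3}+\frac{1+2\beta}{3}\Big)\eta
\leq\Big(\beta+\frac56\Big)(1+\alpha).
\end{equation*}
The bound for $S_{2}$ follows from $(1+2\beta)\eta\leq3+3\beta+\alpha\beta$. This
inequality is affine in $\beta$, and it holds at $\beta=0$ and at $\beta=1/2$ by
(\ref{3.7}). Finally,
$S_{0}=\beta^{2}+\frac73\beta+\frac{5}{12}\leq(1+\beta)^{2}$.

\emph{The case $\beta\geq1/2$.} Here $a=4/3$, $b=2/3$ and $m=(1+\beta)\eta/3$.
For $i\neq j$,
\begin{equation*}
\frac{u}{c}\leq\frac{2d+4}{2d+3}\leq\frac87,\qquad
u\leq1+\frac1d+\frac{1+\beta}{3d}\leq\frac{2(1+\beta)}{3}\,c .
\end{equation*}
Therefore $S_{1}\leq\frac{20}{21}(1+\beta)\eta$ and
$S_{2}\leq(1+\beta)\big(\frac89\alpha+\frac49\eta\big)$. Both are at most
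$(1+\alpha)(1+\beta)$ by (\ref{3.7}). Finally,
$S_{0}=\beta\big(\max\{3,1+\beta\}+\frac23\big)\leq(1+\beta)^{2}$.
\end{proof}

\begin{theorem}
Let $\Lambda:\cB\rightarrow\cL(\mathbb{C}^{d})$ be any channel, $d\geq2$. Then for
every faithful input state $\rho$,
\begin{equation}
\sI_{q}(\rho,\Lambda)\leq(4d+6)\,\sI_{\circ}
\leq(4d+6)\,\sI_{1}\big(\tfrac12(\rho+I/d),\Lambda\big),\label{3.8}
\end{equation}
and consequently
\begin{equation}
\sC_{q}(\Lambda)\leq(4d+6)\,\sC_{1}(\Lambda).\label{3.9}
\end{equation}
If the input algebra is a direct sum of matrix algebras of orders at most $d$,
then $\sC_{q}(\Lambda)\leq(4d+7)\,\sC_{1}(\Lambda)$.
\end{theorem}

\begin{proof}
Put $S=\bigoplus_{i}\sqrt{p_{i}/q_{i}}\,I$. The compound state (\ref{2.1}) is
$\omega=STS$, and $\rho\otimes\sigma=S(q\otimes\sigma)S$. Hence
\begin{equation*}
(\omega-\rho\otimes\sigma)(|j\rangle\otimes e)=\sqrt{p_{j}/q_{j}}\;S\zeta_{j}.
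\end{equation*}
Apply Theorem 1 with $\tau=\rho\otimes\sigma$ and $h=\bigoplus_{i}\eta_{i}I$.
For the eigenvector $|j\rangle\otimes e$, the maximum in (\ref{2.5}) is
$\bigoplus_{i}\max\{xp_{j}sI,\,p_{i}\eta_{j}\sigma/\eta_{i}\}$. This equals
$SZ_{j}S$, where
\begin{equation*}
Z_{j}=\bigoplus_{i}q_{i}\alpha_{j}W_{ij},\qquad
W_{ij}=\max\Big\{\frac{xs}{\alpha_{i}}I,\frac{\sigma}{m_{ij}}\Big\}.
\end{equation*}
By (\ref{2.2}) we obtain
\begin{equation}
\sI_{q}(\rho,\Lambda)\leq\sum_{e,j}\frac{p_{j}}{q_{j}}\int_{0}^{1}\dd x
\int\mu(\dd\lambda)\,\big\langle\zeta_{j},(Z_{j}+\lambda T)^{-1}\zeta_{j}\big\rangle .
\label{3.10}
\end{equation}

Let $M=4d+6=4dc$ and $\kappa_{j}=Mq_{j}/p_{j}$. We make three observations.

First, $X\leq\max\{\alpha_{i},m_{ij}\}W_{ij}$ and $\sigma\leq m_{ij}W_{ij}$.
Since $\kappa_{j}q_{i}\alpha_{j}=c(1+\alpha_{i})(1+\alpha_{j})$, Proposition 4
gives
\begin{equation*}
a_{j}U_{j}+b_{j}V_{j}\leq\kappa_{j}Z_{j}.
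\end{equation*}

Second, the $i$-th block of $Z_{j}$ is at least
$q_{i}\eta_{j}\sigma/\eta_{i}\geq\sigma/(2d)$, by (\ref{3.7}). A positive
$d\times d$ block matrix is at most $d$ times its block diagonal, so
\begin{equation*}
T\leq d\bigoplus_{i}T_{ii}\leq d\,I\otimes\sigma\leq2d^{2}Z_{j}.
\end{equation*}
Thus (\ref{2.7}) applies with $r=\sqrt{2}\,d$.

Third, $\kappa_{j}\geq2d(1+1/\alpha_{j})$ and
$b_{j}\leq\frac23+1/(6\alpha_{j})$, whence $b_{j}\leq\kappa_{j}/r$.

Using (\ref{2.7}), these observations, and then (\ref{2.6}), we get
\begin{align*}
\frac{p_{j}}{q_{j}}\int(Z_{j}+\lambda T)^{-1}\mu(\dd\lambda)
&\leq M\big(\kappa_{j}Z_{j}+\kappa_{j}T/r\big)^{-1}\\
&\leq M\big(a_{j}U_{j}+b_{j}(V_{j}+T)\big)^{-1}\\
&\leq M\int\big(U_{j}+\lambda(V_{j}+T)\big)^{-1}\mu(\dd\lambda).
\end{align*}
Comparing (\ref{3.10}) with (\ref{3.2}) gives
$\sI_{q}(\rho,\Lambda)\leq M\,\sI_{\circ}$. With (\ref{3.1}) this proves
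(\ref{3.8}), and (\ref{3.9}) follows by taking suprema.

For a decomposable input let $\rho=\oplus\pi_{k}\rho_{k}$, where the $\rho_{k}$
are states on the blocks. Since $\Phi$ annihilates the off-diagonal blocks, we
have $\omega=\oplus\pi_{k}\omega_{k}$, and (\ref{2.2}) gives
\begin{equation*}
\sI_{q}(\rho,\Lambda)=\sum_{k}\pi_{k}\sR\big(\omega_{k}:\rho_{k}\otimes\Phi(\rho_{k})\big)
+\sum_{k}\pi_{k}\sR\big(\Phi(\rho_{k}):\Phi(\rho)\big).
\end{equation*}
The first sum is at most $(4d+6)\sC_{1}(\Lambda)$ by (\ref{3.9}) applied to each
block, the one-dimensional blocks contributing zero. The second sum is at most
$\sC_{1}(\Lambda)$.
\end{proof}

Note that the constants do not depend on the output. The theorem therefore holds
for a normal channel on any von Neumann algebra $\cB$ generated by an increasing
sequence of finite-dimensional unital subalgebras, in particular on $\cL(\cH)$
with $\cH$ separable. Indeed, restriction to these subalgebras does not increase
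$\sI_{1}$, while the restricted values of $\sI_{q}$ converge to $\sI_{q}$ by the
martingale convergence of the relative entropy \cite[Chapter 5]{OP93}.

\section{Capacities and the Dimensionality of the Output}

In this section we bound the ratio of the capacities in terms of the output
algebra alone.

By (\ref{2.3}), all the outputs lie within relative entropy $\sC_{1}$ of a single
state $\sigma$. In view of Proposition 2, we need to deduce bounds on their
matrix elements. The eigenvalues of $\sigma$ may be much smaller than $\sC_{1}$,
and we deal with this by adding $\sC_{1}/2$ to each of them.

\begin{proposition}
Let $Y\geq0$ and $\sigma=\sum s_{m}|m\rangle\langle m|\geq0$ satisfy
$\sR(Y:\sigma)\leq\chi$, where $0<\chi<\infty$. Put $s_{m}'=s_{m}+\chi/2$. Then
\begin{equation}
|Y_{mn}|^{2}\leq\chi\,L(s_{m}',s_{n}')\quad(m\neq n),\qquad
(Y_{mm}-s_{m}')^{2}\leq\tfrac52\,\chi\,s_{m}'.\label{4.1}
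\end{equation}
\end{proposition}

\begin{proof}
Write $y_{m}=Y_{mm}$ and $R_{m}=\sR(y_{m}:s_{m})$. By monotonicity under pinching
and nonnegativity of $\sR$, the hypothesis passes to all principal submatrices.
In particular $R_{m}\leq\chi$. Taylor's formula gives
\begin{equation}
(y_{m}-s_{m})^{2}\leq2R_{m}\max\{y_{m},s_{m}\}.\label{4.2}
\end{equation}

For the first inequality we may assume $Y_{mn}\neq0$, so that $y_{m},y_{n}>0$.
Let $\gamma_{1},\gamma_{2}$ be the eigenvalues of the principal submatrix with
indices $m,n$. The hypothesis for this submatrix reads $R+R_{m}+R_{n}\leq\chi$,
where
\begin{equation*}
R=\gamma_{1}\ln\gamma_{1}+\gamma_{2}\ln\gamma_{2}-y_{m}\ln y_{m}-y_{n}\ln y_{n}.
\end{equation*}
Since $\gamma_{1}+\gamma_{2}=y_{m}+y_{n}$ and
$(\gamma_{1}+t)(\gamma_{2}+t)=(y_{m}+t)(y_{n}+t)-|Y_{mn}|^{2}$, we have
\begin{equation*}
R=-\int_{0}^{\infty}\ln\Big(1-\frac{|Y_{mn}|^{2}}{(y_{m}+t)(y_{n}+t)}\Big)\dd t
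\geq\frac{|Y_{mn}|^{2}}{L(y_{m},y_{n})}.
\end{equation*}
Thus $|Y_{mn}|^{2}\leq\chi L(\vartheta y_{m},\vartheta y_{n})$, where
$\vartheta=1-(R_{m}+R_{n})/\chi\in(0,1]$. It remains to see that
$\vartheta y_{m}\leq s_{m}'$, the index $n$ being treated in the same way. This is
clear if $y_{m}\leq s_{m}$. Otherwise $t=y_{m}-s_{m}>0$, and (\ref{4.2}) gives
\begin{equation*}
\vartheta y_{m}\leq y_{m}-\frac{y_{m}R_{m}}{\chi}
\leq s_{m}+t-\frac{t^{2}}{2\chi}\leq s_{m}+\frac{\chi}{2}.
\end{equation*}

For the second inequality, suppose first that $y_{m}\leq s_{m}$. Then (\ref{4.2})
and the Cauchy--Schwarz inequality give
\begin{equation*}
(y_{m}-s_{m}')^{2}\leq\big(\sqrt{2\chi s_{m}}+\chi/2\big)^{2}
\leq(2\chi+\chi/2)(s_{m}+\chi/2).
\end{equation*}
If $t=y_{m}-s_{m}>0$, then $s_{m}>0$ and $R_{m}=s_{m}f(y_{m}/s_{m})$. The bound
$1/g(\xi)\leq(4+2\xi)/3$, which is a case of (\ref{2.6}), gives
$t^{2}\leq2\chi s_{m}+\frac23\chi t$. Hence
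$(t-\chi/2)^{2}\leq2\chi s_{m}+\chi^{2}/4\leq2\chi s_{m}'$.
\end{proof}

\begin{theorem}
For every channel $\Lambda:\cB\rightarrow\cB^{1}$,
\begin{equation}
\sC_{q}(\Lambda)\leq\big(2\dim\cB+\tfrac12\rank\cB\big)\,\sC_{1}(\Lambda).\label{4.3}
\end{equation}
In particular $\sC_{q}\leq(2n^{2}+n/2)\,\sC_{1}$ for $\cB=\cL(\mathbb{C}^{n})$.
\end{theorem}

\begin{proof}
Let $\chi=\sC_{1}(\Lambda)$. If $\chi=0$, the channel is constant and
$\sC_{q}=0$. Otherwise let $\sigma\in\cB$ be the minimizer in (\ref{2.3}), with
an eigenbasis $|m\rangle$ adapted to the blocks of $\cB$, and put
$\sigma'=\sigma+\chi I/2$.

For a faithful $\rho$, the compound state (\ref{2.1}) has the form required in
Proposition 2, with $\sigma'$ in place of $\sigma$ and
\begin{equation*}
\langle i|D_{mn}|j\rangle=\langle m|\Phi(|i\rangle\langle j|)|n\rangle
-\delta_{ij}\delta_{mn}s_{m}'.
\end{equation*}
Let $\varphi\in\cH_{1}$ be a unit vector, and let $\bar{\varphi}$ be its complex
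conjugate in the basis $|i\rangle$. Then
$\langle\varphi,D_{mn}\varphi\rangle=Y_{mn}-\delta_{mn}s_{m}'$, where
$Y=\Phi(\bar{\varphi}\bar{\varphi}^{\dagger})$ satisfies $\sR(Y:\sigma)\leq\chi$.
So Proposition 5 bounds the numerical radius of each $D_{mn}$, and hence the
norms of its real and imaginary parts. For $m\neq n$ we get
\begin{equation*}
\tfrac12(D_{mn}D_{mn}^{\dagger}+D_{mn}^{\dagger}D_{mn})
=(\operatorname{Re}D_{mn})^{2}+(\operatorname{Im}D_{mn})^{2}
\leq2\chi L(s_{m}',s_{n}')\,I .
\end{equation*}
The operator $D_{mm}$ is Hermitian, and $D_{mm}^{2}\leq\frac52\chi s_{m}'I$.
Moreover $D_{mn}=0$ unless $m$ and $n$ belong to the same block, and there are
$\dim\cB-\rank\cB$ such ordered pairs with $m\neq n$. By (\ref{2.2}) and
(\ref{2.8}),
\begin{equation*}
\sI_{q}(\rho,\Lambda)\leq2\chi(\dim\cB-\rank\cB)+\tfrac52\chi\rank\cB ,
\end{equation*}
which proves (\ref{4.3}).
\end{proof}

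Note that (\ref{4.3}) remains true for normal channels whose input is an
infinite-dimensional discrete decomposable algebra. For $\rho$ of finite rank one
restricts the channel to the support of $\rho$. For general $\rho$, the compound
state (\ref{2.1}) and its marginals are trace-norm limits of those for the
normalized truncations of $\rho$, and the relative entropy is jointly lower
semicontinuous \cite{OP93}.

\section{Weak Channels and Extreme Ratios}

In this section we show that the leading constants in Theorems 2 and 3 cannot be
lowered, even if $\sC_{1}$ is replaced by the regularized capacity $\sC$.

\begin{definition}
Let $\sigma=\sum s_{m}|m\rangle\langle m|\in\cB$ be a faithful state. Let
$\Theta:\cL(\cH_{1})\rightarrow\cB$ be a nonzero linear map with
$\Theta(X^{\dagger})=\Theta(X)^{\dagger}$ and $\Tr\Theta(X)=0$. The \emph{weak
channels} $\Lambda_{\varepsilon}$ generated by $(\sigma,\Theta)$ are given, for
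small $\varepsilon>0$, by their duals
\begin{equation*}
\Phi_{\varepsilon}(X)=\sigma\Tr X+\varepsilon\,\Theta(X).
\end{equation*}
\end{definition}

The Choi matrix of $\Phi_{\varepsilon}$ tends to $I\otimes\sigma$, which is an
interior point of the cone of separable operators \cite{GB02}. So for small
$\varepsilon$ the map $\Phi_{\varepsilon}$ is completely positive and
entanglement-breaking \cite{HSR03}. The Holevo capacity is additive for such
channels \cite{Sho02}, and therefore
$\sC(\Lambda_{\varepsilon})=\sC_{1}(\Lambda_{\varepsilon})>0$.

\begin{proposition}
Let $\rho=\sum p_{i}|i\rangle\langle i|$ be a faithful state with $\Theta(\rho)=0$.
Then
\begin{equation}
\liminf_{\varepsilon\rightarrow0}
\frac{\sC_{q}(\Lambda_{\varepsilon})}{\sC(\Lambda_{\varepsilon})}\geq\frac{Q}{K},
\label{5.1}
\end{equation}
where
\begin{equation*}
Q=\sum_{i,j,m,n}\frac{p_{i}p_{j}\,|\langle m|\Theta(|i\rangle\langle j|)|n\rangle|^{2}}
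{L(p_{i}s_{m},p_{j}s_{n})},\qquad K=\max_{\varrho}\sK_{\sigma}(\Theta(\varrho)).
\end{equation*}
\end{proposition}

\begin{proof}
For $\tau>0$, the form (\ref{2.10}) is the Hessian of $\sR(\,\cdot:\tau)$ at
$\tau$. Thus
\begin{equation*}
\sR(\tau+\varepsilon\Delta:\tau)=\tfrac12\varepsilon^{2}\sK_{\tau}(\Delta)
+O(\varepsilon^{3}),
\end{equation*}
uniformly for Hermitian $\Delta$ in bounded sets. Since
$\Phi_{\varepsilon}(\rho)=\sigma$, formula (\ref{2.1}) gives
$\sI_{q}(\rho,\Lambda_{\varepsilon})=\frac12\varepsilon^{2}Q+O(\varepsilon^{3})$.
Formula (\ref{2.3}) gives
$\sC_{1}(\Lambda_{\varepsilon})\leq\frac12\varepsilon^{2}K+O(\varepsilon^{3})$.
\end{proof}

The examples rely on the following limit, valid for fixed $p,p'>0$:
\begin{equation}
pp'\,\frac{L(s,s')}{L(ps,p's')}\longrightarrow p\qquad\text{as }s/s'\rightarrow0 .
\label{5.2}
\end{equation}
It says that a coherence between two widely separated output levels enters $Q$
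with the weight of only one of the two input levels. That weight can be chosen
close to one.

\begin{theorem}
For every $d\geq2$, the supremum of $\sC_{q}/\sC$ over the nonconstant
entanglement-breaking channels on $\cL(\mathbb{C}^{d})$ is at least $4d-4$. For
every finite-dimensional algebra $\cB\neq\mathbb{C}$, its supremum over the
nonconstant entanglement-breaking channels with output algebra $\cB$ is at least
$2\dim\cB-\rank\cB-1$. Consequently (\ref{1.3}) and (\ref{1.4}) hold.
\end{theorem}

\begin{proof}
For the first statement let $P=|1\rangle\langle1|$ and $P^{\perp}=I-P$ on
$\mathbb{C}^{d}$, and put
\begin{equation*}
\Theta(X)=PXP^{\perp}+P^{\perp}XP,\qquad\sigma=sP+s'P^{\perp},\qquad
\rho=pP+p'P^{\perp},
\end{equation*}
where $s+(d-1)s'=p+(d-1)p'=1$. Then $\Theta(\rho)=0$. Every state $\varrho$
satisfies
$\sum_{i>1}|\varrho_{1i}|^{2}\leq\varrho_{11}(1-\varrho_{11})\leq\frac14$. Hence
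\begin{equation*}
K\leq\frac{1}{2L(s,s')},\qquad Q=\frac{2(d-1)pp'}{L(ps,p's')}.
\end{equation*}
By (\ref{5.2}), $\liminf Q/K\geq4(d-1)p$ as $s\rightarrow0$. It remains to let
$p\rightarrow1$ and use (\ref{5.1}).

For the second statement choose a basis $|m\rangle$ of $\cH$ adapted to the
blocks of $\cB$, and take $s_{m}$ proportional to $t^{m}$, with $t$ large. The
input is a row of qubits of two kinds. There is one qubit for each pair
$\nu=(m,n)$ with $m<n$ in the same block, which makes
$\frac12(\dim\cB-\rank\cB)$ qubits. There are also $\rank\cB-1$ additional
qubits, labelled by $k$.

For each qubit let $\Gamma$ and $\Gamma'$ be the Pauli matrices $\sigma_{x}$ and
$\sigma_{y}$ on that qubit, multiplied by $\sigma_{z}$ on all the preceding ones.
These Jordan--Wigner operators are mutually anticommuting Hermitian unitaries.
Every real combination of them with a unit coefficient vector has square $I$. So
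in any state the squares of their expectations sum to at most one, a standard
fact (see e.g.\ \cite{WW08}).

Put $c_{\nu}=(\Gamma_{\nu}+\mathrm{i}\Gamma_{\nu}')/2$. Choose a basis $F_{k}$ of
the real diagonal traceless matrices on $\cH$ which is orthonormal for
$\sK_{\sigma}$, and define
\begin{align*}
\Theta(X)={}&\sum_{\nu=(m,n)}\sqrt{2L(s_{m},s_{n})}\,
\Big(\Tr(Xc_{\nu})\,|m\rangle\langle n|+\Tr(Xc_{\nu}^{\dagger})\,|n\rangle\langle m|\Big)\\
&+\sum_{k}\Tr(X\Gamma_{k})\,F_{k}.
\end{align*}
For every state $\varrho$,
\begin{equation*}
\sK_{\sigma}(\Theta(\varrho))=\sum_{\nu}\Big((\Tr\varrho\Gamma_{\nu})^{2}
+(\Tr\varrho\Gamma_{\nu}')^{2}\Big)+\sum_{k}(\Tr\varrho\Gamma_{k})^{2}\leq1,
\end{equation*}
so $K\leq1$.

Let $\rho$ be the diagonal product state in which each qubit $\nu$ has the value
$1$ with probability $p\in(0,1)$, and each qubit $k$ is maximally mixed. Then
$\Theta(\rho)=0$. Let $i$ and $j$ denote binary strings. The element
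$\langle j|c_{\nu}|i\rangle$ has modulus one if $i_{\nu}=1$ and $j$ is obtained
from $i$ by flipping this bit, and it is zero otherwise. The entries $(m,n)$ and
$(n,m)$ thus contribute to $Q$ the amount
\begin{equation*}
4\sum_{i:\,i_{\nu}=1}p_{i}p_{j}\,\frac{L(s_{m},s_{n})}{L(p_{i}s_{m},p_{j}s_{n})},
\end{equation*}
which tends to $4p$ as $t\rightarrow\infty$, by (\ref{5.2}). The operator
$\Gamma_{k}$ connects only strings which differ exactly in the bit $k$, and for
these $p_{i}=p_{j}$. So it contributes $\sum_{i}p_{i}\sK_{\sigma}(F_{k})=1$.
Altogether
\begin{equation*}
\lim_{t\rightarrow\infty}Q=2p\,(\dim\cB-\rank\cB)+\rank\cB-1,
\end{equation*}
and we let $p\rightarrow1$ and use (\ref{5.1}).

The remaining inequalities in (\ref{1.3}) and (\ref{1.4}) follow from
$\sC\geq\sC_{1}$ and Theorems 2 and 3.
\end{proof}

Note that for $d=2$ the limiting ratio $4$ of the first example was already
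observed for strong amplitude damping in \cite{BSST02}. The example shows that
$d-1$ such coherences add up under an entangled input, whereas in an unentangled
input they share the amplitude of one common level.

The bounds (\ref{1.3}) and (\ref{1.4}) fix the leading terms, but they do not
give the exact suprema in a fixed dimension. For a qubit input the depolarizing
channel attains the ratio $5.0798$ \cite{Hol02}, so neither the value $4d-4$ nor
$4d-3$ can be exact for all $d$. Determining the bounded additive term in
(\ref{1.3}) remains an open problem.

\end{document}
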